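\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
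\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On blocks of degenerations of semisimple tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-semisimple block of Deligne's category $\uRep(S_t)$ is universal. It describes every non-semisimple block of every first order degeneration of semisimple tensor categories in characteristic zero which admits a duality.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's tensor category $\uRep(S_t)$ depends on a parameter $t$ and is semisimple unless $t\in\Z_{\geq0}$, see \cite{Del}. Comes and Ostrik \cite{CO1} discovered that at the exceptional values all non-semisimple blocks are equivalent to a single category, given by the quiver
$$\bullet\rightleftarrows\bullet\rightleftarrows\bullet\rightleftarrows\cdots$$
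with zigzag relations. They noticed that the same block occurs in the Temperley--Lieb category, and hoped that other interpolation categories could be analyzed as well. Their proof uses central characters, Young diagrams and Martin's work on partition algebras \cite{Mar}. A proof which avoids \cite{Mar} was later found by Brundan and Vargas \cite{BV}. Both proofs are specific to the symmetric group.

Our goal is to show that this block is forced by the tensor structure alone. We consider an arbitrary family of tensor categories over $k[[u]]$, with $k$ of characteristic zero, which is semisimple for $u\neq0$. We assume that it degenerates to first order at $u=0$, in a sense modelled on a prime dividing the order of a finite group exactly once (Definition \ref{simple}). We prove that every non-semisimple block is then governed by an infinite tree with one end and no exceptional vertex (Theorem \ref{main1}). If the family admits a duality, the tree is a half-line, and the block is that of Comes and Ostrik, possibly without its first object (Theorem \ref{main2}). The description holds over $k[[u]]$, so the way in which the block deforms is universal too. As an application we determine the non-semisimple blocks of the abelian categories interpolating the finite general linear, symplectic, unitary and orthogonal groups (Theorem \ref{classical}). For the last three series we know of no earlier description.

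The first half of the argument attaches a graph to the family. This is an adaptation of Brauer's theory of defect one \cite{Br}, in the form given to it by Green, Plesken and Roggenkamp \cite{Gr,Pl,Ro} and applied to Hecke algebras by Geck \cite{Ge}. We also use the splitting objects of \cite{BEO,Cou}, and the idea of dividing the trace by the parameter, as in \cite{CK,HW}. The theory of orders alone allows graphs of any shape, and finite groups produce many different finite trees. The main new point is the second half. In characteristic zero the unit object cannot be periodic; by rigidity this makes the total $\Ext$ between any two objects finite dimensional; and that excludes cycles, second ends and exceptional vertices in all blocks at once. For recent work on abelian envelopes and tensor ideals in interpolation categories we refer to \cite{EH,FHH,FM,HS1,HS2}.

We do not treat degenerations of higher order, or families without splitting objects such as $\uRep(GL_t)$. We also do not know whether the trees can branch when there is no duality.

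In Section 2 we give the definitions and state the main theorems. Section 3 deals with traces and dimensions, and Section 4 constructs the graph. We determine its shape in Section 5 and describe the blocks by a quiver in Section 6. Section 7 contains the applications.

\subsection{Terminology and notation conventions}
Let $k$ be an algebraically closed field of characteristic zero, $\cO=k[[u]]$ and $K=k((u))$. Every finite dimensional division algebra over $K$ is a field $k((\varpi))$ with $\varpi^m=u$, see \cite{Se}.

A \emph{tensor category} over a ring is an essentially small additive Karoubian ribbon category, linear over that ring, in which $\End(\one)$ is the ground ring. Rigid symmetric categories are the main examples. We write $X\otimes f$ for $\id_X\otimes f$. A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. It is then the direct sum of an isomorphism and a zero morphism. \emph{Blocks} are the classes of indecomposable objects linked by chains of nonzero morphisms, as in \cite[\S5.1]{CO1}. A block is \emph{trivial} if it has one indecomposable object and its endomorphism ring is the ground ring.

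\section{Families of tensor categories}

\subsection{Motivation}
Let $G$ be a finite group and $P=\Z_p[G]$. Modulo $p$, every morphism of representations splits after tensoring with $P$. The composition $\one\to P\to\one$ is $|G|$, and Brauer's theory applies when this number is a uniformizer.

Now consider $\uRep(S_t)$ with $t=d+u$ and $d\in\Z_{\geq0}$. Let $P$ be the object which interpolates the permutation module on $(d+1)$-tuples of distinct points. Tensoring with $P$ amounts to restricting to $S_{t-d-1}$ and inducing back. Since $\uRep(S_{-1})$ is semisimple, this splits every morphism modulo $u$. The composition $\one\to P\to\one$ is $t(t-1)\cdots(t-d)$, which is again a uniformizer. These two properties are all that we will use.

\subsection{Definition of a simple degeneration}
A \emph{family} is a tensor category $\cT$ over $\cO$ whose $\Hom$ modules are free of finite rank. Its \emph{special fiber} $\cT_k$ is obtained by reducing morphisms modulo $u$. Its \emph{generic fiber} $\cT_K$ is the Karoubian envelope of $\cT\otimes K$. Since idempotents lift, $\cT$ and $\cT_k$ are Krull--Schmidt categories with the same indecomposable objects and the same blocks.

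An object $P$ is \emph{splitting} if $P\otimes f$ is split in $\cT_k$ for every morphism $f$ of $\cT_k$. It is \emph{faithful} if $P\otimes f\neq0$ for every nonzero such $f$. Let $\cP\subset\cT$ be the full subcategory of splitting objects. It is closed under sums, summands and tensoring with arbitrary objects, hence also under duals.

\begin{definition}\label{simple}
A family $\cT$ is a \emph{simple degeneration} if $\cT_K$ is semisimple, $\cT_k$ is not semisimple, and $u\cdot\id_\one$ factors through a faithful splitting object.
\end{definition}

\begin{definition}
A \emph{duality} on $\cT$ is a contravariant $\cO$-linear monoidal equivalence $D:\cT\to\cT$ such that $D(L)\cong L$ for every simple object $L$ of $\cT_K$.
\end{definition}

\begin{example}
Let $\cT$ be the Temperley--Lieb category with $q=\zeta+u$, where $\zeta^2$ has finite order $\ell\geq2$. Then $\cT_k$ is the category of tilting modules for quantum $\mathfrak{sl}_2$. The Jones--Wenzl object on $\ell-1$ strands reduces to the Steinberg module, which is projective and hence faithful and splitting. Its dimension $\pm[\ell]_q$ is a uniformizer, and $\dim X$ always factors through $X\otimes X^*$. Thus $\cT$ is a simple degeneration. Reflection of diagrams is a duality.\hfill$\diamond$
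\end{example}

\subsection{Statement of results}
We say that an infinite locally finite tree has \emph{one end} if at each vertex exactly one branch is infinite.

\begin{theorem}\label{main1}
Let $\cT$ be a simple degeneration.

(1) Every simple object $L$ of $\cT_K$ has $\End(L)=K$, and $\dim L$ is either a unit or a uniformizer of $\cO$.

(2) The simple objects of $\cT_K$ whose dimension is a uniformizer are precisely the generic fibers of the objects in the trivial blocks. These objects are splitting.

(3) Every other indecomposable splitting object has generic fiber $L\oplus L'$, where $L\not\cong L'$ are simple and their dimensions are units, opposite modulo $u$. These splitting objects are therefore the edges of a graph $\Gamma$, whose vertices are the simple objects of unit dimension.

(4) The non-trivial blocks of $\cT_k$ correspond bijectively to the components of $\Gamma$. Each component is an infinite locally finite tree with one end.
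\end{theorem}

The morphisms between splitting objects are determined by $\Gamma$ together with a cyclic order at each vertex, see Proposition \ref{graph}.

Let $\cZ$ be the additive $\cO$-linear category generated by objects $Q_0,Q_1,Q_2,\ldots$ and morphisms $\alpha_i:Q_i\to Q_{i+1}$ and $\beta_i:Q_{i+1}\to Q_i$, with relations
\begin{equation}\label{rel}
\beta_0\alpha_0=u,\qquad \beta_i\alpha_i+\alpha_{i-1}\beta_{i-1}=u,\qquad \alpha_i\alpha_{i-1}=0,\qquad\beta_{i-1}\beta_i=0\qquad(i>0).
\end{equation}
Setting $u=0$ and replacing $\alpha_i$ by $(-1)^i\alpha_i$ gives the block of \cite[Theorem 6.4]{CO1}. Let $\cZ^+\subset\cZ$ be the full additive subcategory on $Q_1,Q_2,\ldots$.

\begin{theorem}\label{main2}
Let $\cT$ be a simple degeneration with a duality $D$.

(1) Every component of $\Gamma$ is a half-line. The splitting objects in any non-trivial block of $\cT$ form a category equivalent to $\cZ^+$.

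(2) Suppose that $D(X)\cong X$ for all $X\in\cT$. Then a non-trivial block is equivalent to $\cZ$ if it contains an object whose dimension is a unit, and to $\cZ^+$ otherwise.
\end{theorem}

In Sections 3--6 we fix a simple degeneration $\cT$. Note that $\one\notin\cP$, since otherwise every morphism of $\cT_k$ would split.

\section{Splitting objects}

\subsection{The trace form}
In this section we show that $u^{-1}\tr$ is a perfect pairing on splitting objects.

\begin{lemma}\label{faithful}
If $X\in\cT$ is nonzero and $Q\in\cP$, then $Q$ is a summand of $X^*\otimes X\otimes Q$. In particular, every nonzero splitting object is faithful.
\end{lemma}

\begin{proof}
The morphism $ev_X\otimes Q$ is split in $\cT_k$. Let $Q'$ be its cokernel. Since $X\otimes ev_X$ is a split epimorphism, $X\otimes Q'=0$. In the semisimple category $\cT_K$ a tensor product of nonzero objects is nonzero, so $Q'=0$. For the last statement, apply this with $X$ the given object and $Q$ a faithful splitting object.
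\end{proof}

\begin{lemma}\label{P}
There are an indecomposable $P\in\cP$ and morphisms $\alpha:\one\to P$, $\beta:P\to\one$ with $\beta\alpha=u$, $\Hom(\one,P)=\cO\alpha$ and $\Hom(P,\one)=\cO\beta$. For every other indecomposable $Q\in\cP$ we have $\Hom(\one,Q)=\Hom(Q,\one)=0$.
\end{lemma}

\begin{proof}
By assumption $u$ is a sum of compositions $\one\to Q\to\one$ with $Q\in\cP$ indecomposable. None of these is a unit, since $\one\notin\cP$. So one of them is a uniformizer. After rescaling we obtain $P,\alpha,\beta$ with $\beta\alpha=u$. Neither $\alpha$ nor $\beta$ is divisible by $u$.

Now work in $\cT_k$. Let $\gamma:Y\to\one$ and $\gamma':Y'\to\one$ be morphisms with $Y,Y'\in\cP$ and $\gamma\neq0$. The cokernel $Y''$ of the split morphism $Y'\otimes\gamma$ satisfies $Y''\otimes\gamma=0$. Hence $Y''=0$ by Lemma \ref{faithful}, and $Y'\otimes\gamma$ has a section $s$. Then
$$\gamma'=\gamma'\circ(Y'\otimes\gamma)\circ s=\gamma\circ(\gamma'\otimes Y)\circ s,$$
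so $\gamma'$ factors through $\gamma$.

If $Y$ and $Y'$ are indecomposable and $\gamma'\neq0$, then $\gamma$ and $\gamma'$ factor through each other. As $\End(Y)$ is local, $Y\cong Y'$. If $n\in\rad\End(Y)$ had $\gamma n\neq0$, we would get $\gamma=\gamma ng$ with $ng$ nilpotent, which is absurd. Thus $\Hom(Y,\one)=\gamma\End(Y)=k\gamma$. The statements about morphisms out of $\one$ are dual.
\end{proof}

Set $\tau=u^{-1}\tr$.

\begin{proposition}\label{perfect}
For $Q\in\cP$ and $X\in\cT$, the pairing $(g,f)\mapsto\tau(gf)$ between $\Hom(X,Q)$ and $\Hom(Q,X)$ is $\cO$-valued and perfect.
\end{proposition}

\begin{proof}
By rigidity, $\tr(gf)$ is identified with the composition pairing between $\Hom(Y,\one)$ and $\Hom(\one,Y)$, where $Y=X\otimes Q^*\in\cP$. Decompose $Y$ and apply Lemma \ref{P}.
\end{proof}

\subsection{Modules}
For $X\in\cT$ let $h_X=\Hom(-,X)$, regarded as a functor on $\cP$. For any $\cO$-linear contravariant functor $M$ from $\cP$ to $\cO$-modules, put $\bar M=M/uM$ and $X\otimes M=M(X^*\otimes-)$. The operation $X\otimes-$ is exact and takes $h_Y$ to $h_{X\otimes Y}$. A functor killed by $u$ will be called a \emph{module}. Let $\cA$ be the abelian category of modules of finite length.

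\begin{lemma}\label{modules}
The modules $\bar h_X$ have finite length. For $F\in\cA$ and $Q\in\cP$, the module $Q\otimes F$ is isomorphic to $\bar h_{Q'}$ for some $Q'\in\cP$.
\end{lemma}

\begin{proof}
Let $Q\in\cP$ be nonzero. By Lemma \ref{faithful}, $Q\otimes-$ kills no nonzero module. A finitely generated submodule $F\subset\bar h_X$ is the image of a morphism $f:Y\to X$ with $Y\in\cP$. Since $Q\otimes f$ is split, $Q\otimes F$ is a direct summand of $\bar h_{Q\otimes X}$. A strictly increasing chain of such submodules thus gives a strictly increasing chain of direct summands. Its length is bounded by the number of indecomposable summands of $Q\otimes X$, so $\bar h_X$ has finite length. Every $F\in\cA$ is a quotient of some $\bar h_X$, and $Q\otimes F$ is then a quotient of $\bar h_{Q\otimes X}$ by a direct summand.
\end{proof}

Let $\{Q_e\}_{e\in E}$ be the indecomposable splitting objects. The $\bar h_{Q_e}$ are the indecomposable projective objects of $\cA$; we write $S_e$ for their simple tops. When $\cT_k$ has an abelian envelope with enough projectives, all lying in $\cT_k$, this envelope is $\cA$. We will not need a tensor structure on $\cA$.

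In $\cT_K$ every $X$ is a summand of $P\otimes X$. So every simple object of $\cT_K$ occurs in some $Q_e$, and an object of $\cT_K$ is determined by the functor it represents on $\cP$.

\begin{lemma}\label{ff}
The functor $X\mapsto h_X$ is fully faithful on $\cT$.
\end{lemma}

\begin{proof}
This is true after inverting $u$, so it suffices to show that $\bar h_f=0$ implies $f\equiv0\bmod u$. If $f:X\to Y$ has $\bar h_f=0$, then $\beta\otimes f=f\circ(\beta\otimes X)$ vanishes in $\cT_k$. We saw in Lemma \ref{P} that $P\otimes\beta$ is a split epimorphism. Hence $P\otimes f$ vanishes in $\cT_k$, and so does $f$.
\end{proof}

\subsection{Dimensions}
For $F\in\cA$ write $P\otimes F\cong\bar h_Q$. The endomorphism $\alpha\beta$ of $P$ induces an endomorphism of $Q$ in $\cT_k$. Let $\delta(F)\in k$ be the value of $\tau\bmod u$ on it. Exact sequences in $\cA$ split after tensoring with $P$, so $\delta$ is additive.

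\begin{proposition}\label{dims}
(1) Let $L$ be a subobject of $X$ in $\cT_K$, and let $M=h_X\cap\Hom_{\cT_K}(-,L)$. Then $\dim L\in\cO$, and $\dim L\equiv\delta(\bar M)\bmod u$.

(2) If $K'$ is a finite extension of $K$, then the dimension of every object of $\cT_{K'}$ lies in the ring of integers $\cO'$ of $K'$.
\end{proposition}

\begin{proof}
Since $h_X/M$ is torsion free, $\bar M\subset\bar h_X$. By Lemma \ref{modules}, $P\otimes\bar M\cong\bar h_Q$ for some $Q\in\cP$. By Yoneda's lemma this isomorphism lifts to a map $h_Q\to P\otimes M$, which is an isomorphism by Nakayama's lemma. Thus $Q\cong P\otimes L$ in $\cT_K$, and $\alpha\beta\otimes L$ is an endomorphism of $Q$ in $\cT$. Its trace is $u\dim L$, and lies in $u\cO$ by Proposition \ref{perfect}. This proves (1).

The family $\cT\otimes\cO'$ has the same special fiber as $\cT$, and in it the traces of endomorphisms of splitting objects lie in $u\cO'$. So the same argument proves (2).
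\end{proof}

For a simple object $L$ of $\cT_K$, write $\End(L)=K_L=k((\varpi_L))$ with $\varpi_L^{m_L}=u$, and put $\cO_L=k[[\varpi_L]]$. The trace on $\End(L)$ has the form $x\mapsto\Tr_{K_L/K}(d_Lx)$. Here $d_L$ is the dimension of a simple summand of $L$ over $K_L$. It is nonzero by semisimplicity and lies in $\cO_L$ by Proposition \ref{dims}(2). Since $k$ has characteristic zero, $\dim L$ is a unit if and only if $d_L$ is a unit.

\section{The graph of a simple degeneration}

\subsection{Endomorphisms of splitting objects}
For a finite subset $I\subset E$ let $\Lambda_I=\End(\bigoplus_{e\in I}Q_e)$. Then $\Lambda_I/\rad\Lambda_I=k^I$ and $\Lambda_I\otimes K=\prod_LM_{n_L}(K_L)$, where $L$ runs over the constituents of $\bigoplus_{e\in I}Q_e$ in $\cT_K$.

For each $L$, choose a maximal chain of $\cO_L\otimes\Lambda_I$-stable lattices in $K_L^{n_L}$. Its successive quotients are one dimensional. So its stabilizer $H_L$ is an Iwahori order (see Appendix \ref{app}), whose radical we denote by $J_L$. Put $H=\prod H_L$ and $J=\prod J_L$. Then $\Lambda_I\subset H$ and $\rad\Lambda_I\subset J$.

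\begin{proposition}\label{graph}
Each $e\in E$ is of one of the following types.

(a) $Q_e$ has simple generic fiber $L$, the element $d_L$ is a uniformizer of $\cO_L$, and $\End(Q_e)=\cO_L$. No other $Q_{e'}$ contains $L$.

(b) $Q_e$ has generic fiber $L\oplus L'$, where $L$ and $L'$ are simple and $\dim L\equiv-\dim L'\not\equiv0\bmod u$.

If all $e\in I$ are of type (b), then $\Lambda_I=J+\sum_{e\in I}\cO\id_{Q_e}$.
\end{proposition}

\begin{proof}
Let $\#$ denote the dual lattice with respect to $\tau$. We have $\Lambda_I^\#=\Lambda_I$ by Proposition \ref{perfect}, and $H_L^\#=d_L^{-1}J_L$ by Lemma \ref{iwahori}(2). Therefore
$$\prod_Ld_L^{-1}J_L\subset\Lambda_I\subset H.$$
If $d_L$ is not a unit, the inclusion $d_L^{-1}J_L\subset H_L$ forces $n_L=1$ and $d_L$ to be a uniformizer. Then $\cO_L$ is a direct factor of $\Lambda_I$. As $I$ can be enlarged arbitrarily, the $Q_e$ containing $L$ is of type (a).

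Suppose now that no $e\in I$ is of type (a). Then all $d_L$ are units and $J\subset\Lambda_I$. Hence $J=\rad\Lambda_I$, which gives the formula for $\Lambda_I$. By duality, $\dim_kH/\Lambda_I=\dim_k\Lambda_I/J=|I|$, so $\sum n_L=2|I|$. Taking $I=\{e\}$ shows that $Q_e$ has generic length two. Finally $\dim Q_e\in u\cO$ by Proposition \ref{perfect}.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the simple objects of unit dimension, and whose edges are the elements of $E$ of type (b). It is locally finite, because the $\bar h_{Q_e}$ have finite length. On each component the dimensions modulo $u$ take two opposite nonzero values. So $\Gamma$ is bipartite, and we choose signs $\ep(L)=\pm1$ which are opposite at the two ends of every edge. We orient each edge from its positive to its negative end.

\subsection{Walks}
A \emph{flag} is a pair $(L,e)$ consisting of a vertex and an edge at that vertex. Let $\Delta(L,e)$ be the image of $h_{Q_e}$ in $\Hom_{\cT_K}(-,L)$.

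Take $I$ to contain all edges at $L$. By Proposition \ref{graph}, $\Lambda_I$ maps onto $H_L$, and the $\id_{Q_e}$ map to a complete set of primitive idempotents. So the $\Delta(L,e)$ are the members of the lattice chain of $H_L$, and they carry an action of $\cO_L$. The chain defines a cyclic permutation $\sigma_L$ of the edges at $L$, by $\rad\Delta(L,e)\cong\Delta(L,\sigma_Le)$. In the Grothendieck group of $\cA$ we have
\begin{equation}\label{class}
[\bar\Delta(L,e)]=m_L\sum_{e'\text{ at }L}[S_{e'}],
\end{equation}
which depends only on $L$.

Let $L'$ be the other end of $e$. The formula for $\Lambda_I$ shows that the kernel of $h_{Q_e}\to\Delta(L,e)$ is $\rad\Delta(L',e)$. Thus there is an exact sequence
\begin{equation}\label{syz}
0\to\Delta(L',\sigma_{L'}e)\to h_{Q_e}\to\Delta(L,e)\to0 .
\end{equation}
The map $(L,e)\mapsto(L',\sigma_{L'}e)$ is a permutation of the flags. Following Green \cite{Gr}, we call its iteration the \emph{walk} from $(L,e)$. This is a path which leaves $L$ along $e_0=e$ and continues along edges $e_1,e_2,\ldots$. A walk either is periodic or uses each flag at most once.

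Splicing the sequences (\ref{syz}) and reducing modulo $u$ gives a minimal projective resolution. Hence
\begin{equation}\label{ext}
\dim\Ext^j_\cA(\bar\Delta(L,e),S_{e'})=\begin{cases}1&\text{if }e_j=e',\\0&\text{otherwise.}\end{cases}
\end{equation}
By (\ref{syz}) every $\Delta(L,e)$ is also a subfunctor of a representable functor, with torsion free quotient. So Proposition \ref{dims}(1) gives
\begin{equation}\label{delta}
\delta(\bar\Delta(L,e))\equiv\dim L\bmod u.
\end{equation}

\section{Blocks}

In this section we use the tensor product to determine the shape of $\Gamma$.

\subsection{Resolving the unit object}
By Lemma \ref{P}, the object $\one$ is a vertex whose only edge is $P$, and $h_\one=\Delta(\one,P)$. The walk from $\one$ gives a complex $\cdots\to P_1\to P_0\to\one$, with each $P_j\in\cP$ indecomposable, which resolves $h_\one$.

\begin{lemma}\label{resolve}
Let $F\in\cA$.

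(1) If the walk from $\one$ is not periodic, then for each $e\in E$ we have $\Ext^j(F,S_e)=0$ for $j\gg0$.

(2) If it is periodic, then $\dim\Ext^j(F,S_e)$ is bounded in $j$. For all but finitely many $e$ it vanishes for all $j$.
\end{lemma}

\begin{proof}
We claim that $P_\bullet\otimes F$ is a projective resolution of $F$. Its terms are projective by Lemma \ref{modules}. For $Q\in\cP$, the complex $Q^*\otimes(P_\bullet\to\one)$ represents an exact, bounded above complex of projective modules. So it is contractible in $\cT_k$. Dualizing and applying $F$ shows that $P_\bullet\otimes F\to F\to0$ is exact when evaluated at $Q$. This proves the claim.

In the periodic case only finitely many objects $P_j$ occur, and (2) follows. For (1), write $F$ as a quotient of $\bar h_Y$. Then $P_j\otimes F$ is a summand of $\bar h_{P_j\otimes Y}$. If it contains $\bar h_{Q_e}$, then $\Hom(P_j,Q_e\otimes Y^*)\neq0$. Since $\bar h_{Q_e\otimes Y^*}$ has finite length, this leaves finitely many possibilities for $P_j$. Each occurs at most twice in the walk.
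\end{proof}

For $F\in\cA$ put $\chi_n(F,e')=\sum_{j\leq n}(-1)^j\dim\Ext^j(F,S_{e'})$. By (\ref{ext}),
\begin{equation}\label{chain}
\ep(L)\sum_{e'}\chi_n(\bar\Delta(L,e),e')\,e'
\end{equation}
is the oriented $1$-chain traced out by the first $n+1$ steps of the walk from $(L,e)$.

The next proposition is the key use of characteristic zero. Its last step is close in spirit to the theorem of \cite{EO} on the Cartan matrix of a finite tensor category.

\begin{proposition}\label{aperiodic}
The walk from $\one$ is not periodic.
\end{proposition}

\begin{proof}
Suppose that it is. By Lemma \ref{resolve}(2) and (\ref{ext}), every walk uses finitely many edges, and so is periodic. Let $z(L,e)$ be the chain traced out in one period of the walk from $(L,e)$, divided by the length of the period. This is the limit of (\ref{chain}) divided by $n$, and it does not change along the walk.

By Lemma \ref{resolve}(2) and the long exact sequence, $\chi_n(-,e')$ is additive on a short exact sequence up to an error bounded in $n$. So (\ref{class}) shows that $z(L,e)$ depends only on $L$. It therefore has a constant value $z$ on the component $\Gamma_0$ of $\one$.

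We claim that $\Gamma_0$ is finite. If $z\neq0$, every walk in $\Gamma_0$ passes through one fixed edge. So there are at most two orbits of flags, and both are finite. If $z=0$, then whenever the walk from $\one$ uses a flag, it also uses the other flag on the same edge. Its set of flags is then stable under all the $\sigma_L$ as well, so it contains all flags of $\Gamma_0$. This proves the claim.

Normalize the signs so that $\dim L\equiv\ep(L)$ on $\Gamma_0$, and choose an edge $e_L$ at each vertex $L$. By (\ref{class}),
$$\sum_{L\in\Gamma_0}\frac{\ep(L)}{m_L}[\bar\Delta(L,e_L)]=0$$
in the rational Grothendieck group of $\cA$. Applying $\delta$ and using (\ref{delta}), we get $\sum_{L\in\Gamma_0}1/m_L=0$ in $k$. This is impossible.
\end{proof}

\begin{remark}
For a block of defect one of a finite group, with $r$ ordinary vertices and exceptional multiplicity $m=(p-1)/r$, the corresponding sum is $r+1/m=p/m$. It does vanish in characteristic $p$.
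\end{remark}

\begin{corollary}\label{finite}
For all $F,F'\in\cA$ the space $\bigoplus_j\Ext^j(F,F')$ is finite dimensional. In particular, no walk is periodic.
\end{corollary}

\begin{proof}
This follows from Proposition \ref{aperiodic}, Lemma \ref{resolve}(1) and (\ref{ext}).
\end{proof}

\subsection{The shape of the graph}

\begin{proposition}\label{tree}
Every component of $\Gamma$ is an infinite tree with one end.
\end{proposition}

\begin{proof}
The components are infinite because no walk is periodic. By Corollary \ref{finite}, the Euler characteristics $\lim_n\chi_n(F,e')$ exist and are additive in $F$. So (\ref{class}) and (\ref{chain}) show that the infinite chain traced out by the whole walk from $(L,e)$ depends only on $L$. Call it $x_L$.

If $e$ joins $L$ to $L'$, then $x_L-x_{L'}$ is the edge $e$ directed from $L$ to $L'$. Summing around a cycle would show that the cycle is the zero chain. So there are no cycles, and in particular no multiple edges.

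In a tree, the walk from $(L,e)$ can return along $e$ only after it has run through every edge of the branch beyond $e$. So it never returns if that branch is infinite. Suppose that two edges $e\neq e'$ at $L$ both lead to infinite branches. Computing $x_L$ from $(L,e)$ shows that it does not involve $e'$. Computing it from $(L,e')$ shows that it does. This is a contradiction.
\end{proof}

\begin{proposition}\label{split}
We have $m_L=1$ for every simple object $L$ of $\cT_K$.
\end{proposition}

\begin{proof}
If $L$ is a vertex, let $e$ be the edge at $L$ leading to the infinite branch, and put $M=\Delta(L,e)$. Otherwise $L$ is the generic fiber of some $Q_e$ of type (a), and we put $M=h_{Q_e}$. In both cases $\Hom(\bar M,S_e)=k$ and $\Ext^j(\bar M,S_e)=0$ for $j>0$. In the first case this is because the walk never returns to $e$.

Write $\varpi=\varpi_L$ and suppose $m=m_L>1$. The values of $M$ are free $\cO_L$-modules, so the sequence
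$$\cdots\xrightarrow{\ \varpi\ }\bar M\xrightarrow{\varpi^{m-1}}\bar M\xrightarrow{\ \varpi\ }\bar M\longrightarrow M/\varpi M\longrightarrow0$$
is exact. It is a resolution by $\Hom(-,S_e)$-acyclic modules. Since $\varpi$ acts by zero on $\Hom(\bar M,S_e)$, we obtain $\Ext^j(M/\varpi M,S_e)=k$ for all $j\geq0$. This contradicts Corollary \ref{finite}.
\end{proof}

\subsection{Proof of the result on blocks}
It remains to account for the objects which are not splitting.

\begin{lemma}\label{nonsplit}
If $X\in\cT$ is indecomposable and not splitting, then $h_X\cong\Delta(L,e)$ for some flag $(L,e)$.
\end{lemma}

\begin{proof}
Let $f:Q_e\to X$. Since $Q_e$ is not a summand of $X$, we have $gf\in\rad\End(Q_e)$ for all $g:X\to Q_e$.

If $e$ is of type (a), this gives $\tau(gf)\in u\cO$ for all $f$ and $g$. So $\Hom(Q_e,X)=0$ by Proposition \ref{perfect}.

If $e$ is of type (b), let $\pi$ be the projection of $Q_e$ onto one of its two summands in $\cT_K$. By Proposition \ref{graph}, $gf\pi\in\End(Q_e)$, so $\tau(gf\pi)\in\cO$ for all $g$. By Proposition \ref{perfect}, $f\pi$ is a morphism of $\cT$.

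Thus $h_X$ is the direct sum of its isotypic components, and each of these is a lattice over some $H_L$. By Lemma \ref{iwahori}(3) it is a direct sum of functors $\Delta(L,e)$. By Lemma \ref{ff} there is only one summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Parts (1) and (3) follow from Propositions \ref{graph} and \ref{split}. Two objects of $\cT$ admit a nonzero morphism if and only if their generic fibers have a common constituent. By Lemma \ref{nonsplit}, the blocks therefore correspond to the $Q_e$ of type (a) and to the components of $\Gamma$. The former are trivial by Proposition \ref{split}, which gives (2). The latter are described by Proposition \ref{tree}, which gives (4).
\end{proof}

\section{Description of a non-semisimple block}

In this section we assume that $\cT$ has a duality $D$, and prove Theorem \ref{main2}. By Propositions \ref{graph}, \ref{tree} and \ref{split}, if $e\neq e'$ are edges at $L$, then $\Hom(Q_e,Q_{e'})$ is the corresponding entry of $H_L$, and is free of rank one over $\cO$.

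\begin{proof}[Proof of Theorem \ref{main2}(1)]
The functor $D$ preserves $\cP$ and fixes the vertices of $\Gamma$. As there are no multiple edges, $D(Q_e)\cong Q_e$ for all $e$.

Suppose that some vertex has at least three edges. In the notation of Appendix \ref{app} we have $\eta_{12}\eta_{23}=\eta_{13}$. Applying $D$ shows that $\eta_{32}\eta_{21}$ is a unit multiple of $\eta_{31}$. But $\eta_{32}\eta_{21}=u\eta_{31}$. So every vertex has at most two edges, and by Proposition \ref{tree} each component is a half-line.

Label its vertices $L_0,L_1,\ldots$ in order, and for $i\geq1$ let $Q_i$ be the edge joining $L_{i-1}$ to $L_i$. Let $\pi_j$ denote the projection onto $L_j$. Proposition \ref{graph} gives
$$\End(Q_i)=\{a\pi_{i-1}+b\pi_i\mid a,b\in\cO,\ a\equiv b\bmod u\}.$$
It also gives generators $\alpha_i$ of $\Hom(Q_i,Q_{i+1})$ and $\beta_i$ of $\Hom(Q_{i+1},Q_i)$ whose compositions, in either order, equal $u\pi_i$. All other $\Hom$ modules vanish.

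Put $Q_0=\Delta(L_0,Q_1)$ and identify each $Q_i$ with $h_{Q_i}$. Then $\End(Q_0)=\cO$. The projection $\beta_0:Q_1\to Q_0$ and the map $\alpha_0:Q_0\to Q_1$ induced by $u\pi_0$ generate the remaining $\Hom$ modules, and again both compositions equal $u\pi_0$.

The relations (\ref{rel}) hold. They reduce every path to an $\cO$-linear combination of the elements $\id_{Q_i}$, $\alpha_i$, $\beta_i$ and $\alpha_i\beta_i$, and these are bases of the $\Hom$ modules just described. So the $Q_i$ with $i\geq0$ span a copy of $\cZ$, and those with $i\geq1$ span $\cZ^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By Lemmas \ref{ff} and \ref{nonsplit}, it suffices to show that an object $X\in\cT$ with $h_X\cong\Delta(L_i,e)$ must have $i=0$. Suppose $i>0$, and let $e'$ be the other edge at $L_i$. Then
$$\Hom(Q_e,X)=\cO f,\qquad\Hom(Q_{e'},X)=\cO fa,$$
where $a$ generates $\Hom(Q_{e'},Q_e)$. Applying $D$, we find
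$$\Hom(X,Q_e)=\cO g,\qquad\Hom(X,Q_{e'})=\cO bg,$$
where $b$ generates $\Hom(Q_e,Q_{e'})$. By Proposition \ref{perfect}, $\tau(bgfa)$ is a unit. However, $ab$ is a unit multiple of $u\pi_i$ and $f\pi_i=f$. Hence $\tau(bgfa)=\tau(gfab)\in u\cO$, a contradiction.
\end{proof}

\begin{remark}
It follows that $\dim L_i\equiv(-1)^i\dim L_0\bmod u$ along every half-line. In the situation of Theorem \ref{main2}(2), the multiplicity of $Q_0$ in any $X\in\cT$ equals $\sum_i(-1)^i[X:L_i]$, where $[X:L_i]$ is the multiplicity in $\cT_K$. For the symmetric group the first identity is due to Deligne, see \cite[Remark 5.21]{CO1}.
\end{remark}

\section{Interpolation categories}

\subsection{Oligomorphic groups}
Let $G$ be an oligomorphic group with an $\cO$-valued measure $\mu$ in the sense of \cite{HS1}. Let $\cT(G,\mu)$ be the Karoubian envelope of the associated category of permutation modules. Its basic objects $V_X$ are indexed by $G$-sets $X$. Its morphisms are $G$-invariant matrices, multiplied by integrating against $\mu$.

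\begin{proposition}\label{olig}
Suppose that $\cT(G,\mu)_K$ is semisimple. Suppose also that there is an open subgroup $U$ such that $\mu(G/U)$ is a uniformizer and $\cT(U,\mu)_k$ is semisimple. Then $\cT(G,\mu)$ is a simple degeneration.
\end{proposition}

\begin{proof}
Put $Y=V_{G/U}$, and let $f$ be a morphism in the special fiber. There is a $U$-invariant matrix $g$ with $fgf=f$. The conjugates of $g$, indexed by $G/U$, form a $G$-invariant block diagonal matrix which splits $Y\otimes f$. So $Y$ is splitting, and it is clearly faithful. The modules $\Hom(\one,Y)$ and $\Hom(Y,\one)$ have rank one, and their generators compose to $\mu(G/U)$. Hence $u$ factors through $Y$, and the special fiber is not semisimple.
\end{proof}

\subsection{Symmetric and classical groups}
Consider one of the following series of finite groups. Here $q$ is a prime power, assumed odd except for $GL_n$. In each case $|G_n|/|G_{n-1}|=w(s_n)$.
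$$\begin{array}{l|c|c}
G_n&s_n&w(s)\\\hline
S_n&n&s\\
GL_n(\F_q)&q^n&s(s-1)/q\\
Sp_{2n}(\F_q)&q^{2n}&s(s-1)/q\\
U_n(\F_q)&(-q)^n&s(s-1)/q\\
O_{2n+1}(\F_q)&q^n&s^2(s^2-1)/q\\
O^+_{2n}(\F_q)&q^n&s^2(s-1)(s+q)/q^3\\
O^-_{2n+2}(\F_q)&-q^{n+1}&s^2(s-1)(s+q)/q^3
\end{array}$$
Let $\Omega_n$ be the natural $G_n$-set. For the classical groups this is the natural module, together with its dual in the case of $GL_n$.

The orbits of $G_n$ on $\Omega_n^r$ stabilize as $n$ grows. The sizes of the orbits, and of the fibers of the projections between them, are then polynomials in $s_n$ with rational coefficients. This gives a $\Q[s]$-valued measure on the limit group $G$, see \cite{HS1,HS2}. Fix $d\in\Z_{\geq0}$, put $s=s_d+u$, and let $\cT$ be the resulting family. In this case $\cA$ is the abelian envelope of $\cT_k$ constructed in \cite{CO2,HS1,HS2}.

\begin{theorem}\label{classical}
For each of these series and each $d$, the family $\cT$ is a simple degeneration with a duality. Consequently, the projective objects in every non-semisimple block of $\cA$ form a category equivalent to $\cZ^+/u$. In particular all these blocks are equivalent to one another, regardless of the series, of $q$ and of $d$.
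\end{theorem}

\begin{proof}
The algebra $\End(V_{\Omega^r})$ is semisimple at $s=s_n$ for large $n$. Hence it is semisimple for generic $s$, and $\cT_K$ is semisimple.

Define $s_n$ for all $n\in\Z$ by the formulas in the table. Then $w(s_n)=0$ only for $n=0$, and this zero is simple. Let $U\subset G$ be the open subgroup corresponding to $G_{n-d-1}\subset G_n$. Then $\mu(G/U)$ is a uniformizer. Moreover $U\cong G$, and modulo $u$ its measure has parameter $s_{-1}$.

We check that the category with parameter $s_{-1}$ is semisimple, by the method of \cite{HS1}. Every orbit is a quotient of one corresponding to $G_n/G_{n-j}$. So its measure divides $w(s_{-1})\cdots w(s_{-j})\neq0$, and the trace form on each algebra $\End(V_X)$ is non-degenerate. It remains to see that a nilpotent element with rational coefficients has trace zero. For every large prime $\ell$ there are arbitrarily large $n$ with $s_n\equiv s_{-1}\bmod\ell$. Modulo $\ell$, our element is then a nilpotent endomorphism of a permutation module of $G_n$, and its categorical trace is its ordinary trace. So the trace vanishes modulo all large primes, and is zero. Thus Proposition \ref{olig} applies.

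To construct a duality, let $\theta$ be the following permutation of $\Omega_n$:
\begin{itemize}
\item the identity, for the symmetric and orthogonal groups;
\item the exchange of the natural module and its dual given by a basis, for $GL_n$;
\item a similitude with multiplier $-1$, for $Sp_{2n}$;
\item field conjugation in an orthonormal basis, for $U_n$.
\end{itemize}
It normalizes $G_n$, and $\theta g\theta^{-1}$ is conjugate to $g^{-1}$ for every $g\in G_n$; for the classical groups see \cite[Chapter 4]{MVW}.

Put $D(f)=\theta f^{T}\theta^{-1}$. The effect of $D$ on the orbit bases does not depend on $n$, so it defines a contravariant monoidal equivalence of $\cT$. The center of $\End_{G_n}(k[\Omega_n^r])$ is spanned by the images of class sums, so it is fixed pointwise by $D$. As this holds for all large $n$, it holds for generic $s$. Hence $D$ fixes every simple object of $\cT_K$. Now apply Theorem \ref{main2}(1).
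\end{proof}

\begin{remark}
For the symmetric group this recovers \cite[Theorem 6.10]{CO1}. By the elementary \cite[Proposition 3.12(3)]{CO1}, the indecomposable object labelled by a Young diagram $\lambda$ has generic fiber $L(\lambda)$ plus terms of smaller size. So it is fixed by $D$. If $\lambda$ has minimal size in its half-line, this object has simple generic fiber, and hence its dimension is a unit. By Theorem \ref{main2}(2), every non-trivial block is equivalent to $\cZ$. The general argument does not say which Young diagrams lie on which half-line; this is \cite[Theorem 5.3]{CO1}.
\end{remark}

\appendix

\section{On Iwahori orders}\label{app}
Let $R=k[[\varpi]]$ with $\varpi^m=u$, and let $K'$ be its field of fractions. The \emph{Iwahori order} $H\subset M_n(K')$ consists of the matrices over $R$ which are upper triangular modulo $\varpi$. It has an $R$-basis $\eta_{ij}$, where $\eta_{ij}=E_{ij}$ for $i\leq j$ and $\eta_{ij}=\varpi E_{ij}$ for $i>j$. The stabilizer of any maximal chain of $R$-lattices in $(K')^n$ is conjugate to $H$.

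\begin{lemma}\label{iwahori}
Let $J=\rad H$.

(1) $J$ is spanned by the $\varpi\eta_{ii}$ and the $\eta_{ij}$ with $i\neq j$, so $H/J=k^n$.

(2) For $d\in K'$ nonzero, the dual lattice of $H$ with respect to the form $(x,y)\mapsto u^{-1}\Tr_{K'/K}(d\tr(xy))$ is $d^{-1}J$.

(3) Every $H$-lattice is a direct sum of members of the lattice chain of $H$.
\end{lemma}

\begin{proof}
Part (1) is clear. Comparing entries shows that the dual of $H$ with respect to $\tr(xy)$ is $\varpi^{-1}J$. The dual of $R$ with respect to $\Tr_{K'/K}$ is $\varpi^{1-m}R$. Since $\varpi^m=u$, part (2) follows. The radical of each indecomposable projective $H$-module is the next member of the chain, and so is projective. Hence $H$ is hereditary and every lattice is projective, which gives (3).
\end{proof}

\end{document}
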